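\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}
\title{The Diversity--Multiplexing Tradeoff of the\\ $K$-User Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity--multiplexing tradeoff (DMT) of the $K$-user single-antenna Gaussian interference channel with i.i.d.\ quasi-static Rayleigh fading and full channel knowledge is determined for every $K\ge2$. At multiplexing gain $r\le 1/2$ per user it equals $\min\{1-r,\,3(1-2r)\}$, which is the tradeoff of the two-user channel. Thus interference alignment costs no diversity, however many users take part. The same conclusion holds for arbitrary strong-interference exponents, and for a weak-interference exponent $\alpha$ whenever $r\ge\min\{\alpha,1/2\}$. The obstacle for $K\ge3$ is that capacity depends on the arithmetic of the gains and drops near a dense set of channels. We bound the probability of all such events together, by expanding the cross gains in Hahn series and aligning the terms of the expansions. For arbitrary fixed nonzero cross gains we also determine exactly which direct gains destroy $K/2$ degrees of freedom, and show that the loss extends to distance ${\rm SNR}^{-1/4}$ from them.
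\end{abstract}

\section{Introduction}
The DMT, due to Zheng and Tse \cite{ZT}, is the exponent with which the outage probability of a slowly fading channel decays when the rates grow as multiples of $\log{\rm SNR}$. For the two-user interference channel (IC) it is closely tied to the generalized degrees of freedom (GDoF) region, which was found in \cite{ETW} for single antennas and by Karmakar and Varanasi \cite{KV} for multiple antennas. Those results rest on capacity approximations that hold for {\em every} channel realization. In the single-antenna case outage is therefore decided by the magnitudes of the gains. This is how Akuiyibo and L\'ev\^eque \cite{AL} obtained the two-user DMT; see \cite{KVdmt} for multiple antennas.

With three or more users this route is closed. Interference alignment \cite{CJ} gives each user half a degree of freedom (DoF) for almost all constant gains \cite{MGMK}, but the sum DoF are strictly below $K/2$ when the gains are nonzero rationals \cite{EO}. The exceptional channels are dense, and at finite SNR each is surrounded by a neighborhood of bad channels. The conditions for $K/2$ DoF in \cite{WSV,SB,Gul} concern a fixed channel and do not give the volume of these neighborhoods. The GDoF results of \cite{JV,Chen} do not give it either. Quantitative outage sets are known for the two-user X channel \cite{NM} and for the $K$-user IC whose cross gains are all equal \cite{OEN}, and an achievable tradeoff for interference networks was given in \cite{SJJ}. To our knowledge, the DMT of the i.i.d.\ Rayleigh IC with channel knowledge at the transmitters has not been determined for any $K\ge3$.

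This paper determines it for all $K$. The main step is a bound on the outage probability for arbitrary link strengths. Informally, a gain may lie close to a value that is algebraic over the other gains, and a coincidence of depth $u$ has probability about ${\rm SNR}^{-u}$. We show that on a direct link such a coincidence can be handled like a fade of depth $u$. On a cross link it can be handled like a spreading of the interference over $u$ units of signal level. Explicit allocations of signal levels then survive every combination of such events that is more probable than a two-user outage.

Section~\ref{s:model} gives the model and the coding scheme. Section~\ref{s:main} states and proves the main result. Section~\ref{s:ins} discusses its consequences and locates the exceptional channels, and Section~\ref{s:con} concludes.

\section{Channel Model and preliminaries}\label{s:model}
There are $K\ge2$ transmitters and receivers, each with one antenna. Receiver $i$ wants the message of transmitter $i$ and observes
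\[
Y_i=\sum_{j=1}^K h_{ji}X_j+Z_i,\qquad h_{ji}=\rho^{\alpha_{ji}/2}g_{ji}.
\]
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, $\rho$ is the nominal SNR, and $\alpha_{ji}\ge0$. The $g_{ji}$ are i.i.d.\ $\mathcal{CN}(0,1)$. They stay fixed throughout communication and are known to all terminals. For each realization $H=(h_{ji})$ every input has average power at most one, and $\mathcal C(H)$ denotes the capacity region. Logarithms are to base two.

\begin{defn}
For positive multiplexing gains $\bar r=(r_1,\dots,r_K)$ let $P_{\rm out}(\bar r)=\Pr\{\bar r\log\rho\notin\mathcal C(H)\}$. The DMT is
\[
d_K(r)=-\lim_{\rho\to\infty}\frac{\log P_{\rm out}(r,\dots,r)}{\log\rho}.
\]
\end{defn}

The outage event is Borel, by the multi-letter formula for $\mathcal C(H)$. Any two users obey the two-user outer bounds \cite{ETW}, which are the single-antenna case of those used in \cite{KV}. Put $b_{ji}=\log^+|h_{ji}|^2/\log\rho$. Up to terms $O(1/\log\rho)$, a common rate $r\log\rho$ requires
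\begin{align}
r&\le b_{11},\label{o1}\\
2r&\le\max\{b_{11},b_{21}\}+(b_{22}-b_{21})^+,\label{o2}\\
2r&\le\max\{b_{21},b_{11}-b_{12}\}+\max\{b_{12},b_{22}-b_{21}\},\label{o3}\\
3r&\le\max\{b_{11},b_{21}\}+(b_{11}-b_{12})^++\max\{b_{12},b_{22}-b_{21}\}.\label{o4}
\end{align}

The channels that cause outage change with $\rho$, so the coding scheme is designed for sequences of channels. Fix $\rho_n\to\infty$ and a non-principal ultrafilter on the positive integers. Limits in $n$ and terms $o(1)$ are taken along this ultrafilter, and ``for most $n$'' means on one of its members. For a complex sequence $y=(y_n)$ put
\[
\nu(y)=-\lim_n\frac{\log|y_n|^2}{\log\rho_n}.
\]
The sequences with $\nu>-\infty$, modulo those with $\nu=+\infty$, form a field $\F\supset\C$, the field of asymptotic numbers \cite{LR}. On it $\nu$ is a valuation: $\nu(yz)=\nu(y)+\nu(z)$ and $\nu(y+z)\ge\min\{\nu(y),\nu(z)\}$. The field is algebraically closed, since a root of a monic polynomial can be chosen for each $n$ and is bounded by one plus the largest modulus of a coefficient. For a $\Q$-subspace $V\subset\F$ write
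\[
V[s]=\{y\in V:\nu(y)\ge s\}.
\]

\begin{defn}[Aligned digits with random weights]\label{d:scheme}
Let $H_n$ be a sequence of channels whose gains define elements $h_{ji}\in\F$. For each $\tau$ in a finite set of types, take a weight $\kappa_\tau>0$ and finite-dimensional $\Q$-subspaces $V_1^\tau,\dots,V_K^\tau\subset\F[0]$. Put $I_i^\tau=\sum_{j\ne i}h_{ji}V_j^\tau$. Fix bases of the $V_j^\tau$, sequences representing them, and an integer $Q\ge2$.

A digit of type $\tau$ of user $j$ is a combination of the basis of $V_j^\tau$ with independent coefficients uniform on $\{0,\dots,Q-1\}$. There are $\lfloor\kappa_\tau\log\rho_n/\log Q\rfloor$ positions $b$ of type $\tau$. User $j$ sends
\[
X_j=\sigma_n\sum_b\theta_bw_{j,b},
\]
where the $w_{j,b}$ are independent digits of the type of $b$. The $\theta_b$ are i.i.d.\ $\mathcal{CN}(0,1)$, are common to all users, and serve as a time-sharing variable. The factor $\sigma_n=\rho_n^{-o(1)}\le 1$ enforces the power constraints. Each receiver decodes only its own message.
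\end{defn}

Multi-level inputs with aligned digits go back to \cite{EO,WSV}. The random weights let us replace Diophantine estimates by the averaging argument familiar from Marstrand's projection theorem \cite{Mat}.

\begin{lemma}\label{l:scheme}
Suppose that for all $i$ and $\tau$,
\begin{equation}\label{sep}
\nu(h_{ii}y+z)\le\nu(y)-\beta_i\qquad\text{whenever }0\ne y\in V_i^\tau,\ z\in I_i^\tau .
\end{equation}
Suppose also that for all $i$,
\begin{equation}\label{rate}
r_i<\inf_{L\ge0}\Big\{L-\sum_\tau\kappa_\tau\dim\frac{I_i^\tau[-L]}{I_i^\tau[0]}+\sum_\tau\kappa_\tau\dim\frac{V_i^\tau}{V_i^\tau[\beta_i-L]}\Big\}.
\end{equation}
Then $\bar r\log\rho_n\in\mathcal C(H_n)$ for most $n$.
\end{lemma}

\begin{IEEEproof}
Let $W_i$ be the integer coefficients of user $i$ and $W=(W_1,\dots,W_K)$. Random coding achieves the rates
\[
I(W_i;Y_i|\theta)=I(W;Y_i|\theta)-I(W;Y_i|W_i,\theta).
\]
Fix $i$, and put $z_b=\sum_{j\ne i}h_{ji}w_{j,b}$ and $s_b=h_{ii}w_{i,b}+z_b$. For fixed $Q$ these range over a finite set of sequences, so the $o(1)$ terms below are uniform.

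The class of $z_b$ in $I_i^\tau/I_i^\tau[0]$ is the image of a point of an integer box of side $Q$ under a fixed rational linear map. It takes at most $(CQ)^{\dim(I_i^\tau/I_i^\tau[0])}$ values, with $C$ independent of $Q$. Once all these classes are known, the unknown part of the interference has power at most $\rho_n^{o(1)}$. Hence
\begin{equation}\label{up}
\frac{I(W;Y_i|W_i,\theta)}{\log\rho_n}\le\frac{\log CQ}{\log Q}\sum_\tau\kappa_\tau\dim\frac{I_i^\tau}{I_i^\tau[0]}+o(1).
\end{equation}

Let $\Delta_b$ be the difference between $s_b$ and an independent copy. Jensen's inequality gives $h(Y_i|\theta)\ge-\log\E\int p(y|\theta)^2dy$. Evaluating the Gaussian integrals,
\[
I(W;Y_i|\theta)\ge-\log\E\,e^{-|\sigma_n\sum_b\theta_b\Delta_b|^2/2}-1
=-\log\E\Big(1+\frac{\sigma_n^2}{2}\sum_b|\Delta_b|^2\Big)^{-1}-1 .
\]
The quantity $L=\max\{0,\max_b(-\nu(\Delta_b))\}$ ranges over a fixed finite set. Given its value, the reciprocal above is at most $\rho_n^{-L+o(1)}$.

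Write $\Delta_b=h_{ii}y+z$, where $y\in V_i^\tau$ and $z\in I_i^\tau$ are independent. If $\nu(\Delta_b)\ge-L$, then $y\in V_i^\tau[\beta_i-L]$ by \eqref{sep}, and $z$ lies in a coset of $I_i^\tau[-L]$ determined by $y$. A linear map of rank $k$ takes any given value on at most a fraction $Q^{-k}$ of an integer box of side $Q$. Therefore
\[
\Pr\{\nu(\Delta_b)\ge-L\}\le Q^{-k_\tau(L)},\qquad
k_\tau(L)=\dim\frac{V_i^\tau}{V_i^\tau[\beta_i-L]}+\dim\frac{I_i^\tau}{I_i^\tau[-L]}.
\]
Multiplying over $b$ and summing over the values of $L$ gives
\[
\frac{I(W;Y_i|\theta)}{\log\rho_n}\ge\inf_{L\ge0}\Big\{L+\sum_\tau\kappa_\tau k_\tau(L)\Big\}-o(1).
\]
Subtract \eqref{up} and take $Q$ large.
\end{IEEEproof}

The next definition is the continuous counterpart of \eqref{rate}.

\begin{defn}\label{d:feas}
A {\em profile} is a step function $v:\mathbb R\to[0,1]$ that vanishes outside a bounded subset of $[0,\infty)$. Given losses $u=(u_{ji})\in[0,\infty)^{K\times K}$ and profiles $v_1,\dots,v_K$, put
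\[
\beta_i=\alpha_{ii}-u_{ii},\qquad m_i(x)=\max_{j\ne i}\ \max_{0\le c\le u_{ji}}v_j(\alpha_{ji}-c-x).
\]
The tuple $\bar r$ {\em survives} $u$ if there are profiles such that
\begin{equation}\label{feas}
r_i\le\int_0^L(1-m_i(x))\,dx+\int_0^{(\beta_i-L)^+}v_i(s)\,ds\qquad\text{for all $i$ and all }L\ge0 .
\end{equation}
\end{defn}

\begin{rem}\label{r:int}
Here $v_j(s)$ is the fraction of the signal level at depth $s$ below full power that user $j$ occupies. Likewise $m_i(x)$ is the fraction occupied by aligned interference at height $x$ above the noise of receiver $i$. If $v_i$ has mass $r_i$ on $[0,\beta_i]$, then \eqref{feas} says that the desired signal arriving below any height $L$ fits into the free space below $L$.
\end{rem}

\section{The DMT of the $K$-user IC}\label{s:main}
The main result is the following.

\begin{thm}\label{t:main}
Let $K\ge2$, $r>0$, and $\alpha_{ii}=1$ for all $i$.
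\begin{itemize}
\item[(a)] If the smallest cross exponent is $\alpha\ge1$, then
\[
d_K(r)=\min\{(1-r)^+,\ (\alpha-2r)^++2(1-2r)^+\}.
\]
\item[(b)] If all cross exponents equal $\alpha\in[\frac12,1)$ and $r\ge\frac12$, then
\[
d_K(r)=\big(\min\{2(\alpha-r),\ 1-\tfrac32r,\ 2-\alpha-2r\}\big)^+.
\]
\item[(c)] If all cross exponents equal $\alpha\le\frac12$ and $r\ge\alpha$, then
\[
d_K(r)=\big(\min\{1-r,\ 2(1-\alpha-r)\}\big)^+.
\]
\end{itemize}
In each case the DMT does not depend on $K$.
\end{thm}

\begin{cor}[i.i.d.\ Rayleigh fading]\label{c:iid}
If all $\alpha_{ji}=1$, then for every $K\ge2$,
\[
d_K(r)=\begin{cases}1-r,&0<r\le\frac25;\\ 3(1-2r),&\frac25\le r\le\frac12;\\ 0,&r\ge\frac12.\end{cases}
\]
\end{cor}

Achievability comes from a bound that holds for arbitrary exponents and unequal rates.

\begin{thm}\label{t:gen}
Let the $\alpha_{ji}\ge0$ be arbitrary and let $d>0$. Suppose that $\bar r$ survives every $u$ with $\sum_{j,i}u_{ji}<d$. If $0<r_i'<r_i$ for all $i$, then $P_{\rm out}(\bar r')\le\rho^{-d+o(1)}$ as $\rho\to\infty$.
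\end{thm}

\subsection{Proof of Theorem~\ref{t:gen}}
We show that every set of channels that is too probable contains a channel on which the scheme of Definition~\ref{d:scheme} succeeds. The first lemma selects such a channel one gain at a time.

\begin{lemma}\label{l:select}
Let $f_n:\C\to[0,1]$ be Borel functions that vanish for $|g|>\log\rho_n$. Suppose that $\E f_n(G)\ge\rho_n^{-e_0-o(1)}$, where $G\sim\mathcal{CN}(0,1)$. For every countable $\Xi\subset\F$ there are $u\in[0,e_0]$ and a sequence $g=(g_n)$ with $\nu(g)\ge0$ such that
\[
f_n(g_n)\ge\rho_n^{-(e_0-u)-o(1)},\qquad\nu(g-\xi)\le u\quad\text{for all }\xi\in\Xi.
\]
\end{lemma}

\begin{IEEEproof}
Let $\mu_n=\E f_n(G)=\int_0^1\Pr\{f_n(G)\ge x\}\,dx$. The range $x\ge\mu_n/2$ contributes at least $\mu_n/2$. So for some $x_n\in[\mu_n/2,1]$, the probability $p_n=\Pr\{f_n(G)\ge x_n\}$ satisfies
\[
x_np_n\ge\frac{\mu_n}{2\ln(2/\mu_n)}\ge\rho_n^{-e_0-o(1)}.
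\]
Put $u=-\lim\log p_n/\log\rho_n$. Enumerate representatives $\xi_1,\xi_2,\dots$ of $\Xi$ and let $k_n=\lceil\log\rho_n\rceil$. The density of $G$ is at most $1/\pi$. Hence the discs $|g-\xi_{k,n}|^2<p_n/(2k_n)$, $k\le k_n$, have total probability at most $p_n/2$. Choose $g_n$ outside them with $f_n(g_n)\ge x_n$.
\end{IEEEproof}

Let $\Hh$ be the field of Hahn series $\sum_{s\in\mathbb R}c_st^s$, which have complex coefficients and well-ordered support $\{s:c_s\ne0\}$. Its valuation $\nu$ is the least element of the support. The field $\Hh$ is algebraically closed \cite{Mac}. The next lemma is a form of Kaplansky's embedding argument \cite{Kap} that keeps track of supports. By an embedding we mean a field embedding that preserves $\nu$.

\begin{lemma}\label{l:ext}
Let $\mathbb A,\mathbb B\in\{\F,\Hh\}$. Let $F\subset\mathbb A$ be a countable algebraically closed subfield, $\phi:F\to\mathbb B$ an embedding, and $y\in\mathbb A$. Then $\phi$ extends to the algebraic closure of $F(y)$ in $\mathbb A$. If $\mathbb B=\Hh$ and $\gamma=\sup_{\xi\in F}\nu(y-\xi)$ is finite, the extension can be chosen so that $\phi(y)$ is supported in $[\nu(y),\gamma]$.
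\end{lemma}

\begin{IEEEproof}
First, in both fields a nested sequence of balls $\{z:\nu(z-\zeta_m)\ge\gamma_m\}$ has a common point. In $\Hh$, take the series that agrees with each $\zeta_m$ at exponents below $\gamma_m$ and has no terms at exponents $\ge\sup_m\gamma_m$. In $\F$, take the sequence $\zeta_{m(n),n}$, where $m(n)$ is the largest $m\le n$ such that $|\zeta_{m,n}-\zeta_{l,n}|^2\le\rho_n^{1/m-\gamma_l}$ for all $l\le m$. This works because $m(n)\to\infty$ along the ultrafilter.

We may assume $y\notin F$. Choose $\xi_m\in F$ such that $\gamma_m=\nu(y-\xi_m)$ is nondecreasing with limit $\gamma\le\infty$. The balls with centers $\phi(\xi_m)$ and parameters $\gamma_m$ are nested. Let $y_0$ be the common point just described. If $\gamma=\infty$, put $y'=y_0$. Otherwise put $y'=y_0+ct^\gamma$, where in $\F$ we read $t^\gamma$ as $(\rho_n^{-\gamma/2})$. Here $c\in\C$ is chosen so that $\nu(y'-\phi(\xi))\le\gamma$ for every $\xi\in F$. Each $\xi$ excludes at most one $c$, so such a choice exists. The point $y'$ lies in all the balls.

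We claim that $\nu(y'-\phi(\xi))=\nu(y-\xi)$ for all $\xi\in F$. If $\nu(y-\xi)<\gamma_m$ for some $m$, both sides equal $\nu(\xi_m-\xi)$. Otherwise $\nu(y-\xi)=\gamma<\infty$, and the left side is at least every $\gamma_m$ and at most $\gamma$. This proves the claim.

Polynomials over $F$ split into linear factors, so $y\mapsto y'$ defines an embedding of $F(y)$. It extends to the algebraic closure, because $\mathbb B$ is algebraically closed and all extensions of a valuation to an algebraic closure are conjugate \cite[Sec.~3.2]{EP}. Finally, for $\mathbb B=\Hh$ the series $y'$ has no exponent above $\gamma$, and $\nu(y')=\nu(y)$.
\end{IEEEproof}

The third lemma builds the aligned spaces. As in \cite{CJ,MGMK} they are spanned by monomials. The variables are now thin slices of the cross gains, and well-ordering ensures that there are few of them.

\begin{lemma}\label{l:align}
For $j\ne i$ let $h_{ji}\in\Hh$ be nonzero and supported in $[-\alpha_{ji},-\alpha_{ji}+u_{ji}]$. Let $E\subset\Hh$ be a field that contains $t^s$ for rational $s$, and the restriction of each $h_{ji}$ to each interval $[s,s')$ with rational endpoints. If $\bar r$ survives $u$ and $r_i'<r_i$ for all $i$, then there are weights $\kappa_\tau$ and spaces $V_j^\tau\subset E[0]$ that satisfy \eqref{rate} for $\bar r'$, with $\beta_i=\alpha_{ii}-u_{ii}$.
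\end{lemma}

\begin{IEEEproof}
Fix $\delta>0$ and a positive integer $\lambda$ with $e(\lambda+1)\le(1+\delta)^\lambda$. For a small rational $\eta>0$ put $T=t^\eta$. Write each cross gain as a finite sum $h_{ji}=\sum_kT^kh_{ji}^{(k)}$, whose slices $h_{ji}^{(k)}\in E$ are supported in $[0,\eta)$. Let $M$ be the total number of nonzero slices.

The closure of a bounded well-ordered subset of $\mathbb R$ is compact and countable. The measure of its $\eta$-neighborhood therefore tends to zero with $\eta$. Consequently
\begin{equation}\label{thin}
w:=\lambda M\eta\to0\qquad\text{as }\eta\to0.
\end{equation}

Let $N_D$ be the dimension over $\Q(T)$ of the span of all products of at most $D$ slices. Then $N_0=1$ and
\[
N_{\lambda M}\le\binom{(\lambda+1)M}{M}\le(e(\lambda+1))^M\le(1+\delta)^{\lambda M}.
\]
So $N_{D+1}\le(1+\delta)N_D$ for some $D<\lambda M$. Every product of at most $D+1$ slices is supported in $[0,w]$. Choose $N_D$ products of at most $D$ slices that are independent over $\Q(T)$, and let $B$ be their $\Q$-span.

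Take profiles that satisfy \eqref{feas}. The types are the positive values $\tau$ taken by these profiles. If $\tau^-$ is the next smaller such value, or $0$ if there is none, set
\[
\kappa_\tau=\frac{(\tau-\tau^-)\eta}{N_D},\qquad V_j^\tau=\bigoplus_{k\ge0:\ v_j(k\eta)\ge\tau}T^kB .
\]

{\em Desired signal.} A nonzero combination of the summands with $k\eta+w<s$ has its support below $s$, so it is not in $V_i^\tau[s]$. Hence
\begin{equation}\label{des}
\sum_\tau\kappa_\tau\dim\frac{V_i^\tau}{V_i^\tau[s]}\ge\eta\sum_{k:\ k\eta+w<s}v_i(k\eta).
\end{equation}

{\em Interference.} For an integer $l$ consider the quotient $I_i^\tau[l\eta]/I_i^\tau[(l+1)\eta]$. Elements $y_a$ that are independent in this quotient are independent over $\Q(T)$. Indeed, a relation $\sum_af_a(T)y_a=0$, with polynomials $f_a$ not all divisible by $T$, would give $\nu(\sum_af_a(0)y_a)\ge(l+1)\eta$. The quotient therefore has dimension at most $N_{D+1}$.

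Suppose that the quotient is nonzero. Then $[l\eta,(l+1)\eta)$ meets an interval $(k+k')\eta+[0,w]$, where $v_j(k\eta)\ge\tau$ and $h_{ji}^{(k')}\ne0$ for some $j\ne i$. There is $c\in[0,u_{ji}]$ with $|k'\eta+\alpha_{ji}-c|\le\eta$. The point $x=\alpha_{ji}-c-k\eta$ then satisfies $m_i(x)\ge\tau$ and $|x+l\eta|\le w+2\eta$. Summing over $l$ and $\tau$,
\begin{equation}\label{intf}
\sum_\tau\kappa_\tau\dim\frac{I_i^\tau[-L]}{I_i^\tau[0]}\le(1+\delta)\,\eta\sum_{l=1}^{\lceil L/\eta\rceil}\ \max_{|x-l\eta|\le w+2\eta}m_i(x).
\end{equation}

The functions $v_i$ and $m_i$ are step functions of bounded support. By \eqref{thin}, as $\eta\to0$ the right sides of \eqref{des} and \eqref{intf} tend to $\int_0^{s^+}v_i$ and $(1+\delta)\int_0^Lm_i$, uniformly in $s$ and $L$. Take $\delta$ small, then $\eta$ small, and apply \eqref{feas}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:gen}]
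Suppose the conclusion fails. Then there are $e_0<d$ and $\rho_n\to\infty$ such that the outage sets $\mathcal O_n$ for $\bar r'$ have probability at least $\rho_n^{-e_0}$. Remove from $\mathcal O_n$ the channels with some $|g_{ji}|>\log\rho_n$. Their probability decays faster than any power of $\rho_n$.

We choose the $K^2$ gains in turn by Lemma~\ref{l:select}. At each step $f_n$ is the conditional probability of $\mathcal O_n$ given the gains already chosen, as a function of the next gain. The step for $g_{ji}$ produces a loss $u_{ji}$ and reduces the remaining exponent by $u_{ji}$. After the last step $f_n$ is an indicator and its value is positive. Whatever countable sets $\Xi$ are used, we thus obtain
\begin{equation}\label{contra}
\sum_{j,i}u_{ji}\le e_0<d,\qquad H_n\in\mathcal O_n\ \text{ for most }n.
\end{equation}

The cross gains are chosen first. Start with the field $F$ of algebraic numbers and its inclusion $\phi$ in $\Hh$. For the link $(j,i)$ use $\Xi=(\rho_n^{-\alpha_{ji}/2})F$. Then $\nu(h_{ji})\ge-\alpha_{ji}$, and $\nu(h_{ji}-\xi)\le-\alpha_{ji}+u_{ji}$ for all $\xi\in F$. Replace $F$ by the algebraic closure of $F(h_{ji})$. By Lemma~\ref{l:ext} we can extend $\phi$ so that $\phi(h_{ji})$ is supported in $[-\alpha_{ji},-\alpha_{ji}+u_{ji}]$.

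When all cross gains are chosen, adjoin to $\phi(F)$ the countably many elements required in Lemma~\ref{l:align}. Let $E$ be the algebraic closure of the result. Countably many applications of Lemma~\ref{l:ext} extend $\phi^{-1}$ to an embedding $\psi:E\to\F$.

Now choose the direct gains, using $\Xi=(\rho_n^{-\alpha_{ii}/2})\psi(E)$. This gives
\begin{equation}\label{dir}
\nu(h_{ii}-\xi)\le-\beta_i\qquad\text{for all }\xi\in\psi(E).
\end{equation}

By \eqref{contra}, $\bar r$ survives $u$. Take the spaces of Lemma~\ref{l:align} and map them into $\F$ by $\psi$, which preserves \eqref{rate}. For $y\ne0$ and $z$ in $\psi(E)$ we have $\nu(h_{ii}y+z)=\nu(y)+\nu(h_{ii}+z/y)$, so \eqref{dir} implies \eqref{sep}. By Lemma~\ref{l:scheme}, $H_n$ is not in outage for most $n$. This contradicts \eqref{contra}.
\end{IEEEproof}

\subsection{Achievability in Theorem~\ref{t:main}}
Let $d$ be the value claimed in the theorem, and assume $d>0$. We show that $(r,\dots,r)$ survives every $u$ with $U=\sum u_{ji}<d$. Since the claimed value is continuous in $r$, Theorem~\ref{t:gen} applied at slightly larger $r$ then gives $P_{\rm out}\le\rho^{-d+o(1)}$. Write $a_i=u_{ii}$. In all three parts $U<1-r$, so $\beta_i=1-a_i>r$.

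{\em Part (a).} Put $\epsilon=1-2r$. There are three cases.

{\em Case 1: $u_{ji}\le\alpha_{ji}-2r$ for all $j\ne i$.} This always holds if $r\ge1/2$. Let $v_j=\mathbf 1_{[0,r)}$. Then $m_i$ vanishes below $r$. The right side of \eqref{feas} is at least $\min\{L,r\}+\min\{r,(\beta_i-L)^+\}\ge r$.

{\em Case 2: $r<1/2$ and all $a_i\le\epsilon$.} Let $v_j=\frac12\mathbf 1_{[0,1)}$. Then $m_i\le\frac12$, and the right side of \eqref{feas} is at least $\beta_i/2\ge r$.

{\em Case 3: neither of these holds.} Put $c_{ji}=(u_{ji}-\alpha_{ji}+1)^+$ for $j\ne i$. Some cross link $(j_0,i_0)$ has $c_{j_0i_0}>\epsilon>0$, and the largest direct loss $a=a_{k_0}$ exceeds $\epsilon$. Since $u_{j_0i_0}\ge c_{j_0i_0}+\alpha-1$,
\[
S:=\sum_ia_i+\sum_{j\ne i}c_{ji}\le U-(\alpha-1)<\min\{3\epsilon,1-r\}.
\]
Set $q=r/(1-a)\in(\frac12,1)$ and $p=1-q$. We claim that for every cross link $(j,i)$ and user $k$,
\begin{equation}\label{key}
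qc_{ji}+pa_k\le\epsilon\qquad\text{unless }(j,i,k)=(j_0,i_0,k_0).
\end{equation}
If $k\ne k_0$, the left side is at most
\[
q(S-a)=r\,\frac{S-a}{1-a}\le r\,\frac{S-\epsilon}{1-\epsilon}\le\epsilon,
\]
because $S<1$, $a>\epsilon$ and $1-\epsilon=2r$. If $k=k_0$ and $(j,i)\ne(j_0,i_0)$, then $c_{ji}+a<2\epsilon$. The left side is then at most $p\epsilon+q(c_{ji}+a-\epsilon)\le\epsilon$. This proves \eqref{key}.

We use profiles that are nonincreasing on $[0,\infty)$. For $z\in[0,1]$ they satisfy
\[
m_i(1-z)\le\bar m_i(z):=\max_{j\ne i}v_j\big((z-c_{ji})^+\big).
\]
Only $L\in[0,\beta_i]$ matters in \eqref{feas}. With $\bar m_i(1-x)$ in place of $m_i(x)$, the right side is concave on that interval. It therefore suffices to check the endpoints:
\begin{equation}\label{ends}
\int_0^{1-a_i}v_i\ge r,\qquad\int_{a_i}^1(1-\bar m_i)\ge r .
\end{equation}

Suppose first that $i_0\ne k_0$. Let every $v_j=q\mathbf 1_{[0,1-a)}$. The first integral equals $r$. With $c_i=\max_{j\ne i}c_{ji}$, the second is at least
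\[
1-a_i-q(1-a+c_i-a_i)^+=\min\{1-a_i,\ 1-r-pa_i-qc_i\}.
\]
This is at least $r$ by \eqref{key} with $k=i$.

Suppose next that $i_0=k_0$, so that $j_0\ne k_0$. Let
\[
v_j=p\mathbf 1_{[0,1)}+q\mathbf 1_{[0,x_j)},\qquad qx_j=\big(r-p(1-a_j)\big)^+ .
\]
Since $x_j\le1-a_j$, the first inequality of \eqref{ends} holds. We have $\bar m_i(z)\le p$ once $z\ge x_j+c_{ji}$ for all $j\ne i$ with $x_j>0$. So the second integral is at least the minimum of $q(1-a_i)\ge r$ and the numbers
\[
q(1-x_j-c_{ji})=1-r-pa_j-qc_{ji}\qquad(j\ne i,\ x_j>0).
\]
These are at least $r$ by \eqref{key} with $k=j$.

{\em Part (b).} Here $\frac12\le r<\alpha$. Give the directed edge $j\to i$ the length $\alpha-r-u_{ji}$. Every cycle has positive length, since $U<2(\alpha-r)$. Let $p_i$ be the minimum of $\beta_k-\alpha$ plus the length of a path from $k$ to $i$, over all $k$ and all paths, including the empty one. The minimum is attained on a simple path.

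We have $p_i\le\beta_i-\alpha\le r$. Also $p_i\ge0$: for the empty path use $U<2-\alpha-2r\le1-\alpha$, and for other paths use $U<1-r$. Let $v_i$ be the indicator of $[0,r-p_i)\cup[\alpha,\alpha+p_i)$. It has mass $r$ within $[0,\beta_i]$. For $x>0$, $m_i(x)$ vanishes outside $[y_i,\alpha]$, where
\[
y_i=\min_{j\ne i}\{p_j+\alpha-r-u_{ji}\}\ge p_i .
\]
The desired mass arriving below height $\alpha$ is at most $\max\{p_i,\ r-\beta_i+\alpha\}$. By Remark~\ref{r:int} it remains to show $y_i\ge r-\beta_i+\alpha$.

Let $j$ attain $y_i$, and let $p_j$ be attained on a simple path with $l$ edges starting at $k$. The required inequality is
\[
a_k+a_i+\textstyle\sum u\le2-\alpha-2r+l(\alpha-r),
\]
where the sum runs over the path and the edge $j\to i$. If $l=0$, then $k\ne i$ and the left side is at most $U<2-\alpha-2r$. If $l\ge1$, it is at most $2U<2-3r$, which also suffices.

{\em Part (c).} Let user $k$ have the largest direct loss. Put $\omega=1-\alpha-r$ and $s=(a_k-\omega)^+\le\alpha$. Take $v_k=\mathbf 1_{[0,r)}$ and $v_j=\mathbf 1_{[s,s+r)}$ for $j\ne k$. At receiver $k$ the interference lies below height $\alpha-s$, and the desired signal lies above $\alpha+\omega-a_k\ge\alpha-s$. At receiver $j\ne k$ the interference lies below $\alpha$, and the desired signal lies above $\alpha+\omega-a_j-s$. This is at least $\alpha$, because $a_j\le a_k$ and $a_j+a_k<2\omega$. Hence \eqref{feas} holds.

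\subsection{Converse in Theorem~\ref{t:main}}
The converse is the two-user argument of \cite{AL}. Outage probability is nondecreasing in $r$, so it suffices to consider $r$ up to the first zero of the claimed formula.

Suppose exponents $0\le b_{ji}\le\alpha_{ji}$, $i,j\in\{1,2\}$, give equality in one of \eqref{o1}--\eqref{o4}. Then the exponents $b'=(1-\delta)b$ violate it. The event that each $|h_{ji}|^2\in[\rho^{b'_{ji}}/2,\rho^{b'_{ji}}]$ causes outage for large $\rho$, and it has probability $\rho^{-\sum(\alpha_{ji}-b'_{ji})+o(1)}$. Letting $\delta\to0$ bounds the outage exponent by the cost $\sum(\alpha_{ji}-b_{ji})$.

We use the following choices. Exponents not listed equal $\alpha_{ji}$, and in part (a) the users are numbered so that $\alpha_{21}=\alpha$.
\begin{center}
\begin{tabular}{c|l|c|l}
Part & Exponents & Bound & Cost\\ \hline
(a), (c) & $b_{11}=r$ & \eqref{o1} & $1-r$\\
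(a) & $b_{21}=2r$, $b_{11}=b_{22}=\min\{1,2r\}$ & \eqref{o2} & $\alpha-2r+2(1-2r)^+$\\
(b) & $b_{11}=b_{22}=r+\alpha/2$ & \eqref{o2} & $2-\alpha-2r$\\
(b) & $b_{12}=b_{21}=r$ & \eqref{o3} & $2(\alpha-r)$\\
(b) & $b_{11}=3r/2$, provided $3r/2\ge\alpha$ & \eqref{o4} & $1-3r/2$\\
(c) & $b_{11}=b_{22}=\alpha+r$ & \eqref{o3} & $2(1-\alpha-r)$
\end{tabular}
\end{center}
If $3r/2<\alpha$ in part (b), then $1-3r/2>1-\alpha\ge2-\alpha-2r$, so that term is not the minimum. This completes the proof of Theorem~\ref{t:main}.

\section{Some insights}\label{s:ins}
\subsection{Additional users cost no diversity}
Time division with equal slots has diversity $(1-Kr)^+$. By Corollary~\ref{c:iid}, any number of users can instead keep the interference-free diversity $1-r$ up to a sum multiplexing gain of $2K/5$, which is four fifths of the DoF of the channel. By Theorem~\ref{t:main}(a) they keep it for all $r\le1$ once $\alpha\ge2$. Single-user decoding suffices for this, provided the inputs are adapted to the arithmetic of the channel.

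\subsection{The size of the exceptional set}
The proof of Theorem~\ref{t:gen} uses only that the $g_{ji}$ are independent, with bounded densities and light tails. In particular it applies to gains that are uniform on an annulus, where there are no fades. With all $\alpha_{ji}=1$ and $r<1/2$, the fraction of such channels that cannot give every user the rate $r\log\rho$ is at most $\rho^{-\min\{1-r,\,3(1-2r)\}+o(1)}$. This is a quantitative form of the almost-everywhere theorem of \cite{MGMK}.

\subsection{Location and width of the capacity dips}
Let $K\ge3$ and $h_{ji}=\sqrt\rho\,g_{ji}$, with arbitrary fixed nonzero cross gains. Scaling inputs and outputs by constants changes the sum capacity $C_\Sigma$ by $O(1)$ \cite{EO}. The bipartite graph of cross links is connected, so we may assume $g_{ji}=1$ on a spanning tree of it. Let $\mathbb K\subset\C$ be the field generated over $\Q$ by the resulting cross gains.

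\begin{thm}\label{t:dips}
Let the direct gains $g_{ii}(\rho)$ be bounded functions of $\rho$. Then $C_\Sigma/\log\rho\to K/2$ if and only if
\[
|g_{ii}(\rho)-\xi|\ge\rho^{-1/4-o(1)}\qquad\text{for every $i$ and every fixed }\xi\in\mathbb K.
\]
A fixed channel has $K/2$ DoF if and only if none of its direct gains lies in $\mathbb K$.
\end{thm}

For fixed channels, sufficiency is essentially contained in \cite{WSV,SB,Gul}. Necessity was shown for rational channels in \cite{EO}, whose use of sumset inequalities we follow, and the condition of \cite{Gul} was shown there to be necessary for almost all channels.

\begin{IEEEproof}
By \eqref{o2}, any two rates sum to at most $\log\rho+O(1)$. Hence $C_\Sigma\le\frac K2\log\rho+O(1)$.

{\em Sufficiency.} Let $R_D$ be the $\Q$-span of the products of at most $D$ cross gains. Its dimension grows polynomially in $D$, so $\dim R_{D+1}\le(1+\delta)\dim R_D$ for some $D$. Apply Lemma~\ref{l:scheme} with one type, $V_j=R_D$ and $\kappa=1/(2\dim R_{D+1})$. Then $I_i\subset\sqrt\rho\,R_{D+1}$, and the hypothesis gives \eqref{sep} with $\beta_i=\frac12$. The expression in \eqref{rate} is at least $\kappa\dim R_D$ for $L<\frac12$, at least $L$ for $\frac12\le L<1$, and at least $L-\frac12$ for $L\ge1$. So its infimum is at least $1/(2+2\delta)$. Both $\delta$ and the sequence $\rho_n$ are arbitrary, which proves sufficiency.

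{\em Necessity.} Suppose that along some sequence $\rho\to\infty$ we have $C_\Sigma/\log\rho\to K/2$ and $|g_{11}-\xi|^2\le\rho^{-\gamma}$, with $\xi\in\mathbb K$ and $\frac12<\gamma<1$. We derive a contradiction. Take long codes that nearly attain $C_\Sigma$. The pairwise bounds and $K\ge3$ force every rate to be $(\frac12+o(1))\log\rho$.

For a random vector $A$ of the block length $N$ and of bounded average power, put
\[
\sH(A)=\frac{H(\lfloor\sqrt\rho A\rfloor)}{N\log\rho}\le1+o(1).
\]
Rounding errors and unit-power noise carry $O(N)$ bits. So, up to $o(1)$, $\sH(A)$ equals the normalized $I(A;\sqrt\rho A+Z)$ and is unchanged by a fixed nonzero scaling of $A$. Up to $o(1)$ it also inherits the following inequalities for discrete entropy \cite{Ruz,Tao}:
\begin{align}
H(A+B+C)+H(B)&\le H(A+B)+H(B+C),\label{r1}\\
H(A-B)&\le3H(A+B)-H(A)-H(B),\label{r2}\\
H(A+B)+H(C)&\le H(A+C)+H(B-C).\label{r3}
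\end{align}
The variables are independent in \eqref{r1} and \eqref{r2}. In \eqref{r3} only $C$ needs to be independent of $(A,B)$.

Let $X_j$ be the codewords and $J_i=\sum_{j\ne i}g_{ji}X_j$. Fano's inequality gives
\begin{equation}\label{fano}
\sH(g_{ii}X_i+J_i)-\sH(J_i)\ge\tfrac12-o(1).
\end{equation}
Hence $\sH(J_i)\le\frac12+o(1)$ and $\sH(X_i)\ge\frac12-o(1)$. Adding an independent term cannot reduce entropy, so every nonempty partial sum of every $J_i$ has $\sH\to\frac12$.

Write $A\sim B$ if $\sH(A)$, $\sH(B)$ and $\sH(A'+B')$ all tend to $\frac12$, where $A'$ and $B'$ are independent copies. This relation is symmetric, is transitive by \eqref{r1}, and is preserved by a common nonzero scaling. Distinct summands of $J_i$ are related, so each is also related to itself. Repeated use of \eqref{r1} then gives $g_{ji}X_j\sim J_i$. Following the spanning tree shows that every $X_j$ and $J_i$ is related to $X=X_1$. Therefore $g_{ji}X\sim X$ for every cross gain.

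The set $\mathbb G=\{0\}\cup\{g:gX\sim X\}$ is closed under products and inverses, and it contains $-1$ by \eqref{r2}. It is also closed under sums. For nonzero $g,g'\in\mathbb G$, apply \eqref{r3} with $A=X'+gX$, $B=g'X$ and $C=X''$, where $X'$ and $X''$ are independent copies of $X$. Both terms on the right tend to $\frac12$, so $\sH(X'+(g+g')X)\to\frac12$.

Thus $\mathbb G$ is a field containing $\mathbb K$, and $\sH(\xi X_1+J_1)\to\frac12$. It follows that
\[
\sH(g_{11}X_1+J_1)-\sH(J_1)\le\sH\big((g_{11}-\xi)X_1\big)+o(1)\le1-\gamma+o(1),
\]
which contradicts \eqref{fano}.
\end{IEEEproof}

Each dip has radius about $\rho^{-1/4}$, much larger than the resolution $\rho^{-1/2}$ set by the noise. Its probability $\rho^{-1/2}$ has the same exponent as a single-user outage at $r=\frac12$.

\section{Conclusion}\label{s:con}
The i.i.d.\ Rayleigh IC has the same DMT for every number of users. Alignment fails near a dense set of channels, but these failures together are, in exponent, no more likely than the fades that already limit two users. Theorem~\ref{t:gen} gives an achievable diversity for arbitrary link strengths and rates. We have shown it to be optimal in the cases of Theorem~\ref{t:main}. The exact tradeoff for weak interference with $r<\min\{\alpha,1/2\}$, for unequal rates, and for multiple antennas is not settled here. The argument also gives no estimate of the SNR at which the exponents take effect.

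\begin{thebibliography}{99}
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' {\em IEEE Trans. Inf. Theory}, 2003.
\bibitem{ETW} R.~Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' {\em IEEE Trans. Inf. Theory}, 2008.
\bibitem{KV} S.~Karmakar and M.~K. Varanasi, ``The generalized degrees of freedom of the MIMO interference channel,'' arXiv:1103.1672, 2011.
\bibitem{AL} E.~Akuiyibo and O.~L\'ev\^eque, ``Diversity-multiplexing tradeoff for the slow fading interference channel,'' in {\em Proc. Int. Zurich Seminar on Communications}, 2008.
\bibitem{KVdmt} S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing tradeoff of the symmetric MIMO 2-user interference channel,'' in {\em Proc. IEEE ISIT}, 2010.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' {\em IEEE Trans. Inf. Theory}, 2008.
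\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' {\em IEEE Trans. Inf. Theory}, 2014.
\bibitem{EO} R.~Etkin and E.~Ordentlich, ``On the degrees-of-freedom of the $K$-user Gaussian interference channel,'' arXiv:0901.1695, 2009.
\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' {\em IEEE Trans. Inf. Theory}, 2015.
\bibitem{SB} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' {\em IEEE Trans. Inf. Theory}, 2016.
\bibitem{Gul} R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and S.~Shamai, ``Canonical conditions for $K/2$ degrees of freedom,'' {\em IEEE Trans. Inf. Theory}, 2022.
\bibitem{JV} S.~A. Jafar and S.~Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' {\em IEEE Trans. Inf. Theory}, 2010.
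\bibitem{Chen} J.~Chen, ``Multi-layer interference alignment and GDoF of the $K$-user asymmetric interference channel,'' arXiv:1910.12997, 2019.
\bibitem{NM} U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' {\em IEEE Trans. Inf. Theory}, 2013.
\bibitem{OEN} O.~Ordentlich, U.~Erez, and B.~Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' {\em IEEE Trans. Inf. Theory}, 2014.
\bibitem{SJJ} A.~Sezgin, S.~A. Jafar, and H.~Jafarkhani, ``The diversity multiplexing tradeoff for interference networks,'' arXiv preprint, 2009.
\bibitem{LR} A.~H. Lightstone and A.~Robinson, {\em Nonarchimedean Fields and Asymptotic Expansions}. North-Holland, 1975.
\bibitem{Mat} P.~Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press, 1995.
\bibitem{Mac} S.~Mac~Lane, ``The universality of formal power series fields,'' {\em Bull. Amer. Math. Soc.}, 1939.
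\bibitem{Kap} I.~Kaplansky, ``Maximal fields with valuations,'' {\em Duke Math. J.}, 1942.
\bibitem{EP} A.~J. Engler and A.~Prestel, {\em Valued Fields}. Springer, 2005.
\bibitem{Ruz} I.~Z. Ruzsa, ``Sumsets and entropy,'' {\em Random Structures \& Algorithms}, 2009.
\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' {\em Combin. Probab. Comput.}, 2010.
\end{thebibliography}
\end{document}
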